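\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Ht}{\operatorname{Ht}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\ba}{\mathbf a}
\newcommand{\Nmid}{N_{\mathrm{mid}}}
\renewcommand{\epsilon}{\varepsilon}

\title[A short proof for prescribed coefficients]{A short proof of the van der Waerden bound for polynomials with prescribed coefficients}
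\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider monic integer polynomials of degree $n$ with a fixed nonzero
constant term, in which $s$ coefficients range over $[-H,H]$ and the
others are prescribed. O'Dorney showed that the number without Galois
group $S_n$ has order $H^{s-1}$ if $n\ge6$, $s>n/2+1$, and the family
satisfies a dimension condition. He showed the same for all $n\ge4$
when no interior coefficient is prescribed. We give a simpler proof of
both theorems, with a weaker dimension condition.

The local Fourier estimate is obtained by averaging over
$x\mapsto\lambda x$ and counting flexes and bitangents of a plane
curve. Reducible and imprimitive polynomials are counted by heights
alone. The proof needs no Hermite interpolation, no resolvents, no
unit groups, and no expansion of the discriminant.
\end{abstract}
\maketitle

\section{Introduction}

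Bhargava's solution of van der Waerden's conjecture \cite{Bhargava}
shows that a random monic integer polynomial of degree $n\ge3$ and
height at most $H$ has Galois group $S_n$ with probability
$1-O(H^{-1})$. Anderson and O'Dorney
\cite[Section~3]{AndersonODorney} asked whether this remains true when
the constant term is fixed, and outlined a proof for $n\ge8$.
O'Dorney \cite{ODorney} then settled all degrees $n\ge4$ and allowed
almost half of the coefficients to be prescribed. The purpose of this
paper is to simplify the proof of his theorems.

\subsection{Coefficient slices and the main results}
Fix a partition $\{1,\ldots,n-1\}=I\sqcup J$ with $|I|=s$, integers
$b_j$ for $j\in J$, and an integer $c\ne0$. The polynomials
\[
 f_{\ba}(x)=x^n+\sum_{i\in I}a_ix^i+\sum_{j\in J}b_jx^j+c
\]
form a \emph{slice} $L$, which we identify with $\A^s$ through
$\ba=(a_i)_{i\in I}$. Let $\cF(H)$ be the set of $f_{\ba}$ with
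$\ba\in\Z^s\cap[-H,H]^s$. Let $E_{\cF}(H)$ count its members that are
not irreducible with Galois group $S_n$.

\begin{theorem}[{\cite[Theorem~1.1]{ODorney}}]\label{thm:fixed}
If $n\ge4$ and $J=\varnothing$, then $E_{\cF}(H)\asymp H^{n-2}$.
\end{theorem}

The \emph{index} $\ind(f)$ of a degree-$n$ polynomial over a field is
$n$ minus the number of its distinct roots in an algebraic closure.
Write $\Sigma_k$ for the locus where $\ind(f)\ge k$. O'Dorney calls
$L$ \emph{index-regular} if, over $\overline\Q$, one has
$\dim(L\cap\Sigma_k)\le\max(s-k,0)$ for $2\le k<n$.

\begin{theorem}\label{thm:main}
Let $n\ge6$ and $s>n/2+1$. Suppose that $L$ is index-regular, or more
generally that
\begin{equation}\label{eq:dim}
 \dim(L\cap\Sigma_k)\le s-1-\frac k2\qquad(2\le k<n).
\end{equation}
Then $E_{\cF}(H)\asymp H^{s-1}$.
\end{theorem}

The index-regular case is the main theorem of \cite{ODorney}
(Theorem~1.3 there). Index-regularity implies \eqref{eq:dim} because,
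in the stated ranges, $s-1-k/2$ is positive and at least $s-k$.
Section~\ref{sec:slices} verifies \eqref{eq:dim} for several kinds of
slice.

Ben-Porath \cite[Theorem~1.2]{BenPorath} has recently bounded the
irreducible exceptions in the whole coefficient box by
$O(H^{\lceil n/2\rceil+1})$ for $n\ge6$. With
Lemma~\ref{lem:reducible} below, this gives the conclusion of
Theorem~\ref{thm:main} with no dimension condition, except when $n$
is odd and $s=(n+3)/2$. His argument rests on the uniform
Bombieri--Lang theorem, a far deeper input than any used here, and we
make no use of it.

\subsection{The mechanism and its sources}
The outline is Bhargava's sieve, as adapted to slices in
\cite{ODorney}. The simplifications are the following.

The main one concerns the Fourier transform of $L\cap\Sigma_2$ modulo
$p$. In \cite[Section~6]{ODorney} it is estimated by analysing the
ranks and row spaces of sparse Hermite matrices. We pass from $L$ to
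the vector space spanned by the free monomials. Unlike $L$, this space
is stable under $P(x)\mapsto P(\lambda x)$, and averaging over
$\lambda$ saves a factor of $p$ in every nonzero direction. The same
symmetry is implicit in O'Dorney's determinant expansions. Used
directly, it leaves only one geometric fact to prove: a graph
$y=\varphi(x)$ has boundedly many flexes and bitangents.

Next, there is no need to single out polynomials with a rational
partial product of roots. Reducible polynomials are counted by the
heights of their factors. In the imprimitive count, a rational block
constant gives the same exponent as an irrational one. This removes
the resolvents and Newton polygons of \cite[Section~2]{ODorney}. One
pigeonhole lemma serves both for the imprimitive count and for
generators of fixed norm, so units are not needed.

Finally, we use Fourier analysis only for the condition $\ind\ge2$,
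in one band of moduli. Higher indices are handled by counting residue
classes in a slightly enlarged box. For large primes, the fact that
$xf'-jf$ does not involve $a_j$ replaces the analysis of the
discriminant in \cite[Section~8]{ODorney}.

From \cite{ODorney} we keep the use of the fixed norm, the minimal
intermediate field, the pigeonhole bound for a box, and the separation
of triple roots from pairs of double roots. The additional exponential
sums in degrees four and five are also his. We do not reprove the
supplementary results of that paper on generic prescribed values, the
endpoint $s=n/2+1$, or Malle's conjecture.

\subsection{Conventions and quoted results}
Throughout, $H$ is large, and implied constants may depend on the
slice and on $\epsilon>0$. The value of $\epsilon$ is arbitrarily
small and may change from line to line. We often use
$B^{\omega(q)}\ll q^\epsilon$ for fixed $B$, where $\omega(q)$ counts
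the prime factors of $q$. We write $e_p(t)=\exp(2\pi it/p)$.

For monic $g\in\C[x]$, let $\Ht(g)$ be the largest absolute value of a
coefficient. The Mahler measure $M(g)$ is the product of
$\max(1,|\alpha|)$ over the roots $\alpha$. It is multiplicative, and
$M(g)\asymp\Ht(g)$ in bounded degree. Hence
\begin{equation}\label{eq:height}
 \Ht(g_1)\cdots\Ht(g_d)\ll H
 \qquad\text{if the $g_i$ are monic and }g_1\cdots g_d\in\cF(H).
\end{equation}

The index of a permutation of $n$ letters is $n$ minus its number of
cycles, and $\ind(G)$ is the least index of a nonidentity element of
$G$. Let $F_n(G,X)$ count the degree-$n$ number fields with associated
Galois group $G\le S_n$ and absolute discriminant at most $X$. For
primitive $G$, Bhargava \cite[Theorem~20]{Bhargava} proves that
$F_n(G,X)\ll X^{(n+2)/4-1+1/\ind(G)+\epsilon}$. By Jordan's theorem a
primitive group other than $S_n$ contains no transposition, so
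\begin{equation}\label{eq:fields}
 F_n(G,X)\ll X^{n/4+\epsilon}\qquad(G\ne S_n\text{ primitive}).
\end{equation}
Beyond textbook facts, this is the only result quoted in the proof of
Theorem~\ref{thm:main}. Degree four needs two more, which are stated
in Section~\ref{sec:quartic}. All three are also inputs to
\cite{ODorney}, and no result of that paper is assumed.

\section{Heights of factors and reducibility}

The following is van der Waerden's classical count, carried out on a
slice. For $J=\varnothing$ see \cite[Lemma~3.3]{AndersonODorney}.
Polynomials of discriminant zero are reducible, so they are included.

\begin{lemma}\label{lem:reducible}
If $s>n/2$, the number of reducible polynomials in $\cF(H)$ is
$\asymp H^{s-1}$.
\end{lemma}
\begin{proof}
For the lower bound, choose $s-1$ of the $a_i$ of absolute value at
most $H/(2s)$, and determine the last one by $f(1)=0$.

For the upper bound, write $f=gh$ with $g,h\in\Z[x]$ monic and
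$1\le d=\deg g\le n/2$. Let $Y\ll H$ be the power of two with
$Y\le\Ht(g)<2Y$. Since $g(0)\mid c$, there are $O(Y^{d-1})$ choices of
$g$, and $\Ht(h)\ll H/Y$ by \eqref{eq:height}.

As $g(0)\ne0$, no monomial is divisible by $g$. So the multiples of
$g$ in $L$ form a proper affine subspace, and the cofactors $h$ lie in
an affine space of dimension at most $s-1$. A point of such a space is
determined by at most $s-1$ suitable coordinates. This leaves
$O((H/Y)^{s-1})$ choices of $h$. Since $d<s$, the total for each $d$
is $\ll H^{s-1}\sum_YY^{d-s}\ll H^{s-1}$.
\end{proof}

\section{Archimedean boxes and imprimitive groups}

Let $K$ be a number field of degree $d$, and let $\sigma$ run over its
$d$ embeddings into $\C$. For $u\in K$ put
$M_K(u)=\prod_\sigma\max(1,|\sigma u|)$, the Mahler measure of the
characteristic polynomial of $u$. Part (a) below and its proof are as
in \cite[Lemma~4.1]{ODorney}.

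\begin{lemma}\label{lem:box}
The following bounds hold with constants depending only on $d$.
\begin{enumerate}[(a)]
\item Given $U_\sigma>0$, there are $O(1+\prod_\sigma U_\sigma)$
elements $u\in\cO_K$ with $|\sigma u|\le U_\sigma$ for all $\sigma$.
\item Given $N\ge1$ and $X\ge2$, there are $O(N(\log X)^d)$ elements
$u\in\cO_K$ with $|\Nm_{K/\Q}(u)|\le N$ and $M_K(u)\le X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We may assume $U_\sigma=U_{\bar\sigma}$. Put
$U=\prod_\sigma U_\sigma$ and $k=\lfloor3U^{1/d}\rfloor+1$. The
elements lie in a box in $K\otimes\R\simeq\R^d$ with sides
$2U_\sigma$. Cut it into $k^d$ congruent cells by dividing each side
into $k$ parts. The difference $w$ of two elements in one cell has
$|\sigma w|\le3U_\sigma/k$ for all $\sigma$. Thus
$|\Nm_{K/\Q}(w)|<1$, and $w=0$.

(b) If $u\ne0$, then $1\le|\Nm_{K/\Q}(u)|\le|\sigma u|X$, so
$X^{-1}\le|\sigma u|\le X$. Round each $|\sigma u|$ up to a power of
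two $U_\sigma$. There are $O((\log X)^d)$ possible tuples
$(U_\sigma)$, each with product at most $2^dN$. Apply (a).
\end{proof}

The next bound is the analogue, for a fixed constant term, of
\cite[Theorem~1.6]{BBM}. Unlike \cite[Proposition~4.3]{ODorney}, it
excludes no polynomials, at the cost of a factor $H^\epsilon$.

\begin{proposition}\label{prop:imprimitive}
The number of irreducible $f\in\cF(H)$ with imprimitive Galois group
is $O(H^{n/2+\epsilon})$.
\end{proposition}
\begin{proof}
Let $\alpha\in\C$ be a root of $f$. Imprimitivity gives a field $K$
with $\Q\subsetneq K\subsetneq\Q(\alpha)$. Choose $K$ minimal, so that
every irrational element of $K$ generates it. Put $d=[K:\Q]$ and
$e=n/d$. Let $g\in\cO_K[x]$ be the minimal polynomial of $\alpha$ over
$K$, and put $v=g(0)$. Then $f=\prod_\sigma\sigma(g)$. Hence
$\Nm_{K/\Q}(v)=c$, and by \eqref{eq:height} each of the $e$ nonleading
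coefficients $u$ of $g$ has $M_K(u)\ll H$. In particular, the
characteristic polynomial of $u$ has height $O(H)$. Once $K$ is known,
Lemma~\ref{lem:box}(b) allows $O(H^{1+\epsilon})$ values of $u$,
because $|\Nm_{K/\Q}(u)|\le M_K(u)$.

Suppose that $v$ is irrational. Its characteristic polynomial has
constant term $\pm c$, so there are $O(H^{d-1})$ choices of $v$. Each
determines $K$, and $e-1$ coefficients remain.

Suppose that $v$ is rational. Then $v^d=c$, so there are at most two
choices of $v$. Some other coefficient is irrational, since $f$ is
irreducible. There are $O(H^d)$ choices for it. Each determines $K$,
and $e-2$ coefficients remain.

In either case there are $O(H^{d+e-2+\epsilon})$ polynomials $g$, and
$g$ determines $f$. Finally $d+e-2\le n/2$, since $(d-2)(e-2)\ge0$.
\end{proof}

\section{Scaling and local Fourier bounds}

Call a prime $p$ \emph{good} if $p>n$ and $p\nmid c$. In
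characteristic zero or greater than $n$ we have
$\ind(f)=\deg\gcd(f,f')$. So the minors of order $2n-k$ of the
Sylvester matrix of $f_{\ba}$ and $f_{\ba}'$ define a subscheme
$Y_k\subseteq\A^s_{\Z}$ whose points, in these characteristics, are
the $\ba$ with $\ind(f_{\ba})\ge k$. By Noether normalization, an
affine scheme of finite type over $\Z$ whose generic fibre has
dimension at most $d$ has $O(p^d)$ points over $\F_p$. Thus
\eqref{eq:dim} gives
\begin{equation}\label{eq:density}
 \#Y_k(\F_p)\ll p^{\lfloor s-1-k/2\rfloor}\qquad(2\le k<n).
\end{equation}

Fix a good prime $p$. We seek cancellation in
\[
 S_p(\xi)=\sum_{\ba\in Y_2(\F_p)}e_p(\xi\cdot\ba),
 \qquad \xi=(\xi_i)_{i\in I}\in\F_p^s.
\]
Consider the two sets of polynomials
\[
 \cM_3=\{(x-r)^3:r\in\F_p^\times\},\qquad
 \cM_{22}=\{(x^2+ux+v)^2:u\in\F_p,\ v\in\F_p^\times\}.
\]
For either set $\cM$, put
\[
 T(\cM,\xi)=\sum_{m\in\cM}\
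   \sum_{\substack{\ba\in\F_p^s\\m\mid f_{\ba}}}e_p(\xi\cdot\ba).
\]
The roots of $f_{\ba}$ are nonzero. If its index is exactly two, it
has one triple root or two double roots, and so it has exactly one
divisor in $\cM_3\cup\cM_{22}$. It has no such divisor if its index is
smaller, and $O(1)$ if its index is larger. By \eqref{eq:density} with
$k=3$, a slice satisfying \eqref{eq:dim} therefore has
\begin{equation}\label{eq:split}
 S_p(\xi)=T(\cM_3,\xi)+T(\cM_{22},\xi)+O(p^{s-3}).
\end{equation}

Fix $\cM\in\{\cM_3,\cM_{22}\}$. For $I'\subseteq I$, let $V_{I'}$ be
the $\F_p$-span of the monomials $x^i$ with $i\in I'$, and let
\[
 N(I')=\#\{(m,P)\in\cM\times V_{I'}:m\mid P\}.
\]

\begin{lemma}\label{lem:bitangents}
If $I'$ contains two consecutive integers, then
$N(I')\ll p^{|I'|-2}+|\cM|$.
\end{lemma}
\begin{proof}
There are $|\cM|$ pairs with $P=0$. A nonzero $P$ has $O(1)$ monic
divisors, so it suffices to count the nonzero $P$ having a divisor in
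$\cM$. Choose $i$ with $i,i+1\in I'$, and write
\[
 P=x^i\bigl(\varphi(x)-ux-v\bigr),
\]
where $\varphi$ is a Laurent polynomial with no terms of degree $0$ or
$1$. There are $p^{|I'|-2}$ choices of $\varphi$. We show that each
allows $O(1)$ pairs $(u,v)$.

Since $P$ has at least three nonzero roots, counted with multiplicity,
we have $\varphi\ne0$. As $p>n$, it follows that $\varphi''\ne0$. A
multiple root $r\in\overline{\F}_p^{\times}$ of $P$ determines
\[
 u=\varphi'(r),\qquad v=\varphi(r)-r\varphi'(r).
\]
So only $O(1)$ pairs $(u,v)$ give a nonzero multiple root with
$\varphi''(r)=0$. This covers all nonzero roots of multiplicity at
least three.

Every remaining $P$ has distinct nonzero double roots $r,t$ with
$\varphi''(r)\varphi''(t)\ne0$. They satisfy
\[
 \varphi'(r)=\varphi'(t),\qquad
 \varphi(r)-r\varphi'(r)=\varphi(t)-t\varphi'(t).
\]
The Jacobian determinant of this system is
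$(t-r)\varphi''(r)\varphi''(t)\ne0$, so $(r,t)$ is an isolated
solution. After clearing denominators, B\'ezout's theorem bounds the
number of isolated solutions in terms of $n$.
\end{proof}

\begin{proposition}\label{prop:scaling}
If $s>n/2+1$ and $\xi\ne0$, then $T(\cM,\xi)\ll p^{s-3}+|\cM|$.
\end{proposition}
\begin{proof}
Identify $P=\sum_{i\in I}P_ix^i\in V_I$ with its coefficient vector.
For fixed $m$, the set of $\ba$ with $m\mid f_{\ba}$ is empty or is a
coset of the subspace $\{P\in V_I:m\mid P\}$. The character sum over
it vanishes unless $\xi$ annihilates that subspace. Hence
\[
 |T(\cM,\xi)|\le N_\xi
   :=\#\{(m,P)\in\cM\times V_I:m\mid P,\ \xi\cdot P=0\}.
\]

For $\lambda\in\F_p^\times$, the map
$(m,P)\mapsto(\lambda^{-\deg m}m(\lambda x),P(\lambda x))$ permutes
the pairs counted by $N(I)$. So, for every $\lambda$, exactly $N_\xi$
of these pairs satisfy
\[
 \sum_{i\in I}\xi_iP_i\lambda^i=0.
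\]
Choose $j$ with $\xi_j\ne0$. If $P_j\ne0$, this equation holds for
fewer than $n$ values of $\lambda$. If $P_j=0$, then
$P\in V_{I\setminus\{j\}}$. Averaging over $\lambda$ gives
\[
 N_\xi\le\frac{n}{p-1}\,N(I)+N(I\setminus\{j\}).
\]
The set $I\setminus\{j\}\subseteq\{1,\ldots,n-1\}$ has more than $n/2$
elements, so it contains two consecutive integers.
Lemma~\ref{lem:bitangents} now bounds both terms by
$O(p^{s-3}+|\cM|)$.
\end{proof}

\section{Poisson summation and the middle band}

Put $\delta=1/(10n^2)$. The \emph{middle band} is the set of
squarefree products $q$ of good primes with
\[
 H^{1+\delta}<q\le H^{1+2\delta}.
\]
For such $q$ we write $R=q/H$. Since $s+1\le n$, we have
\begin{equation}\label{eq:R}
 1\le R^{s+1}\le H^{2\delta n}\le q^{1/2}.
\end{equation}
Let $\Nmid(H)$ count the $f\in\cF(H)$ that have index at least two
modulo every prime factor of some $q$ in the middle band.

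\begin{lemma}\label{lem:Poisson}
Let $q$ be squarefree, and let $Z_p\subseteq\F_p^s$ for each
$p\mid q$. The number of $\ba\in\Z^s\cap[-H,H]^s$ reducing into every
$Z_p$ is
\[
 \ll\Bigl(\frac Hq\Bigr)^s
   \sum_{\substack{\xi\in\Z^s\\\|\xi\|_\infty\le q/H}}\
   \prod_{p\mid q}\,
   \Bigl|\sum_{\ba\in Z_p}e_p(t_p\,\xi\cdot\ba)\Bigr|,
\]
where $t_p$ is the inverse of $q/p$ modulo $p$.
\end{lemma}
\begin{proof}
Let $Z\subseteq(\Z/q\Z)^s$ correspond to $\prod_pZ_p$. Fix a Schwartz
function $\psi\ge0$ with $\psi\ge1$ on $[-1,1]^s$ and with
$\widehat\psi$ supported in $[-1,1]^s$. By Poisson summation, the
count is at most
\[
 \sum_{\substack{\ba\in\Z^s\\\ba\bmod q\in Z}}\psi(\ba/H)
 =\Bigl(\frac Hq\Bigr)^s\sum_{\xi\in\Z^s}\widehat\psi(H\xi/q)
    \sum_{\ba\in Z}\exp(2\pi i\,\xi\cdot\ba/q).
\]
The inner sum factors by the Chinese remainder theorem.
\end{proof}

\begin{lemma}\label{lem:middle}
Assume \eqref{eq:dim}, and suppose that $S_p(\xi)\ll p^{s-5/2}$ for
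all good $p$ and all nonzero $\xi\in\F_p^s$. Then
$\Nmid(H)\ll H^{s-1}$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:Poisson} to $q$ in the middle band, with
$Z_p=Y_2(\F_p)$. By \eqref{eq:density}, every local sum is
$O(p^{s-2})$. For each of the $O(R^s)$ nonzero vectors $\xi$, the
primes dividing all its coordinates have product at most $R$, and the
hypothesis applies at the other primes. By \eqref{eq:R}, the count for
$q$ is
\[
 \ll(H/q)^sq^\epsilon\bigl(q^{s-2}+R^{s+1/2}q^{s-5/2}\bigr)
 \ll H^sq^{-2+\epsilon}.
\]
The sum over $q>H^{1+\delta}$ is $O(H^{s-1-\delta+\epsilon})$.
\end{proof}

\section{Primitive groups and the proof of the main theorem}

The division into cases below follows \cite[Section~5]{Bhargava}. The
last case is a form of Ekedahl's geometric sieve \cite{Ekedahl}.

\begin{proposition}\label{prop:sieve}
Assume \eqref{eq:dim} and $\Nmid(H)\ll H^{s-1}$. Let $G\ne S_n$ be a
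primitive group with $F_n(G,X)\ll X^{\gamma+\epsilon}$, where
$(2+1/n)\gamma<s-1$. Then $O(H^{s-1})$ irreducible polynomials in
$\cF(H)$ have Galois group $G$.
\end{proposition}
\begin{proof}
Let $f$ be such a polynomial, with root field $K=\Q(\alpha)$. Put
$k_p=\ind(f\bmod p)$ and
\[
 C=\prod p,\qquad D=\prod p^{k_p},
\]
both products being over the good primes with $k_p\ge2$.

We claim that $|\disc K|\ll D$. The finitely many primes that are not
good divide $\disc K$ to bounded powers. Let $p$ be good, and let $r$
be the sum of the residue degrees of the primes $\mathfrak p$ of $K$
above $p$. Since $p>n$, ramification is tame, so $v_p(\disc K)=n-r$ is
the index of a generator of inertia. It is not $1$, because $G$ has no
transposition. Moreover, $f\bmod p$ is the characteristic polynomial
of $\alpha$ on $\cO_K/p\cO_K$, an $\cO_K$-module whose composition
factors are the fields $\cO_K/\mathfrak p$. It therefore has at most
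$r$ distinct roots, so $k_p\ge v_p(\disc K)$. This proves the claim.

Set $X=H^{1+2\delta}$, and discard the polynomials counted by
$\Nmid(H)$. Three cases remain.

\smallskip
\emph{Case 1: $D\le H^{2+1/n}$.}
There are $O(H^{(2+1/n)\gamma+\epsilon})$ fields $K$. The root
$\alpha$ has norm $\pm c$, and $M_K(\alpha)=M(f)\ll H$. By
Lemma~\ref{lem:box}(b), each field gives $O((\log H)^n)$ polynomials.
The total is $O(H^{s-1})$.

\smallskip
\emph{Case 2: $D>H^{2+1/n}$ and $C\le X$.}
For each $C$ there are $O(C^\epsilon)$ choices of the exponents $k_p$.
Given these, \eqref{eq:density} confines $\ba$ to
$O(C^{s-1+\epsilon}D^{-1/2})$ classes modulo $C$. Each class has
$O((X/C)^s)$ points in the enlarged box $[-X,X]^s$. The total is
\[
 \ll X^sH^{-1-1/(2n)}\sum_{C\le X}C^{-1+\epsilon}
 \ll H^{s-1+2s\delta-1/(2n)+\epsilon}\ll H^{s-1},
\]
since $2s\delta<1/(5n)$.

\smallskip
\emph{Case 3: $C>X$.}
Let $A$ be the product of the prime factors of $C$ that exceed
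$H^\delta$. Then $A>H$. Otherwise, multiplying $A$ by the other prime
factors one at a time would produce a divisor of $C$ in the middle
band, and $f$ would have been discarded.

Fix $j\in I$, and let $\ba'$ denote the free coefficients other than
$a_j$. Since $\dim(L\cap\Sigma_2)\le s-2$, some nonzero polynomial
$\Phi\in\Z[\ba']$ vanishes on $L\cap\Sigma_2$. By the Nullstellensatz,
we may replace $\Phi$ by a nonzero integer multiple of a power of
itself that lies in the ideal of $Y_2$ in $\Z[\ba]$. Then
$A\mid\Phi(\ba')$.

There are $O(H^{s-2})$ vectors $\ba'$ with $\Phi(\ba')=0$, and they
give $O(H^{s-1})$ polynomials. Fix any other $\ba'$. The nonzero
integer $\Phi(\ba')\ll H^{O(1)}$ has $O(1)$ prime factors exceeding
$H^\delta$. So there are $O(1)$ possibilities for $A$, each with
$O(1)$ prime factors.

For $p\mid A$, a multiple root of $f\bmod p$ is a root of $xf'-jf$.
This polynomial depends only on $\ba'$, and its leading coefficient
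$n-j$ is nonzero modulo $p$. There are thus at most $n$ possibilities
for the root. Being nonzero, the root determines $a_j\bmod p$ through
the equation $f=0$. Hence $a_j$ lies in $O(1)$ classes modulo $A>H$,
and takes $O(1)$ values. Summing over $\ba'$ gives $O(H^{s-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypotheses give $s\ge5$ and $s-1\ge(n+1)/2$. By
Lemma~\ref{lem:reducible}, the reducible polynomials number
$\asymp H^{s-1}$. By Proposition~\ref{prop:imprimitive}, the
imprimitive ones number $O(H^{s-1})$.

Both $\cM_3$ and $\cM_{22}$ have at most $p^2\le p^{s-3}$ elements. So
\eqref{eq:split} and Proposition~\ref{prop:scaling} give
$S_p(\xi)\ll p^{s-3}$ for $\xi\ne0$, and Lemma~\ref{lem:middle} gives
$\Nmid(H)\ll H^{s-1}$. By \eqref{eq:fields} we may take $\gamma=n/4$
in Proposition~\ref{prop:sieve}, since
\[
 \Bigl(2+\frac1n\Bigr)\frac n4=\frac n2+\frac14<s-1.
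\]
Each of the finitely many primitive groups $G\ne S_n$ therefore
contributes $O(H^{s-1})$.
\end{proof}

\section{Degrees five and four}

In this section $J=\varnothing$ and $s=n-1$. A polynomial in
$L\cap\Sigma_k$ has the form $\prod_{\nu=1}^{n-k}(x-z_\nu)^{e_\nu}$
with all $e_\nu\ge1$ and $\prod_\nu(-z_\nu)^{e_\nu}=c$. Hence
$\dim(L\cap\Sigma_k)\le n-k-1=s-k$, and \eqref{eq:dim} holds.

\subsection{Quintics}
Here the term $|\cM_{22}|$ in Proposition~\ref{prop:scaling} is too
large. We use a Gauss sum instead, as in
\cite[Proposition~10.2]{ODorney}.

\begin{lemma}\label{lem:quintic}
If $n=5$ and $J=\varnothing$, then $\Nmid(H)\ll H^3$.
\end{lemma}
\begin{proof}
Let $p$ be good and $\xi\in\F_p^4$ nonzero.
Proposition~\ref{prop:scaling} gives $T(\cM_3,\xi)\ll p$. The sum
$T(\cM_{22},\xi)$ runs over $f=(x^2+ux+v)^2(x+w)$ with $w=c/v^2$. Up
to a term independent of $u$, its phase is
\[
 (\xi_3+w\xi_2)u^2+2(\xi_4+w\xi_3+v\xi_2+vw\xi_1)u.
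\]
If $(\xi_2,\xi_3)\ne(0,0)$, the quadratic coefficient vanishes for at
most two values of $v$. Otherwise the linear coefficient is
$2(\xi_4+c\xi_1/v)$, which vanishes for at most one. For every other
$v$, the sum over $u$ has absolute value at most $p^{1/2}$. By
\eqref{eq:split}, $S_p(\xi)\ll p^{3/2}=p^{s-5/2}$, and
Lemma~\ref{lem:middle} applies.
\end{proof}

\subsection{Quartics}\label{sec:quartic}
We quote two further results. The first is
\begin{equation}\label{eq:A4}
 F_4(A_4,X)\ll X^{4/5},
\end{equation}
a weak form of \cite[Theorem~1.4]{BSTTTZ}. The second is Weil's bound
\cite{Weil}, for which see also \cite[Theorem~2]{Moreno}: if $p>3$ and
$\varphi$ is a nonconstant Laurent polynomial over $\F_p$ with
exponents in $[-3,3]$, then
$\sum_{r\in\F_p^\times}e_p(\varphi(r))\ll p^{1/2}$.

We first remove the $\epsilon$ from
Proposition~\ref{prop:imprimitive}. Two boxes are enough.

\begin{lemma}\label{lem:quartic-imprimitive}
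If $n=4$, then $O(H^2)$ irreducible polynomials in $\cF(H)$ have
imprimitive Galois group.
\end{lemma}
\begin{proof}
In the proof of Proposition~\ref{prop:imprimitive}, the field $K$ is
now quadratic and $g=x^2+ux+v$. If $v$ is rational, that proof gives
$O(H^2)$, since no coefficients remain to be chosen.

Otherwise $v$ is a root of $x^2-yx+c$ for an integer $y\ll H$, and $y$
determines $K$. Put $Y=1+|y|$, and let $u',v'$ be the conjugates of
$u,v$. Replacing $g$ by its conjugate if necessary, assume
$|v|\ge|v'|$. Then $\Ht(g)\gg Y$, so \eqref{eq:height} gives
\[
 \max(Y,|u|)\max(1,|u'|)\ll H.
\]
Thus either $|u|\le(HY)^{1/2}$ and $|u'|\ll H/Y$, or else $|u|\ll H$
and $|u'|\ll(H/Y)^{1/2}$. By Lemma~\ref{lem:box}(a), there are
$O(H^{3/2}Y^{-1/2})$ choices of $u$. The sum over $y$ is $O(H^2)$.
\end{proof}

In the middle band, some nonzero frequencies have no cancellation. We
treat them by the method of \cite[Lemma~10.3]{ODorney}.

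\begin{lemma}\label{lem:quartic}
If $n=4$ and $J=\varnothing$, then $\Nmid(H)\ll H^2$.
\end{lemma}
\begin{proof}
Modulo a good prime, a quartic of index at least two is
$(x-r)^3(x-cr^{-3})$, or is $(x^2+ux+v)^2$ with $v^2=c$. In the
coordinates $(a_1,a_2,a_3)$, the set $Y_2(\F_p)$ is therefore the
union of at most three injectively parametrized curves:
\begin{align*}
 \Gamma&=\{(-r^3-3cr^{-1},\ 3r^2+3cr^{-2},\ -3r-cr^{-3})
                                         :r\in\F_p^\times\},\\
 Q_v&=\{(2uv,\ u^2+2v,\ 2u):u\in\F_p\}\qquad(v\in\F_p,\ v^2=c).
\end{align*}

Discard the $O(H^2)$ quartics with $a_1^2=ca_3^2$. Fix $q$ in the
middle band, and choose one of these curves $Z_p$ for each $p\mid q$.
There are $O(q^\epsilon)$ such choices. We may assume that some
undiscarded $\ba^*$ in the box reduces into every $Z_p$.

For $\xi\in\Z^3$, call $p\mid q$ \emph{degenerate} if either
$Z_p=\Gamma$ and $\xi\equiv0$, or $Z_p=Q_v$ and
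$\xi_2\equiv\xi_3+v\xi_1\equiv0$ modulo $p$. Let $q_\xi$ be the
product of the degenerate primes. The local sums in
Lemma~\ref{lem:Poisson} are at most $p$ at these primes. At the other
primes they are $O(p^{1/2})$, by the bounds of Weil and Gauss. So the
count is
\begin{equation}\label{eq:quartic}
 \ll H^3q^{-2+\epsilon}\sum_{\|\xi\|_\infty\le R}(q_\xi/q)^{1/2}.
\end{equation}

The term $\xi=0$ of the sum is $1$. In general $q_\xi$ divides both
$\xi_2$ and $\xi_3^2-c\xi_1^2$. If either is nonzero, then
$q_\xi\ll R^2$. By \eqref{eq:R}, all such terms contribute
$O(R^4q^{-1/2})=O(1)$.

Every remaining $\xi$ has the form $(h,0,-th)$ with $h,t\in\Z$,
$1\le|h|\le R$, and $t^2=c$. A degenerate prime not dividing $h$ has
$Z_p=Q_t$, so it divides the nonzero integer $a_1^*-ta_3^*\ll H$.
Hence $q_\xi\ll H\gcd(h,q)$, and these terms contribute
\[
 \ll R^{-1/2}\sum_{1\le h\le R}\gcd(h,q)\ll R^{1/2}q^\epsilon.
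\]
Thus \eqref{eq:quartic} is $O(H^{5/2}q^{-3/2+\epsilon})$. Summing over
the choices of curves and over $q>H^{1+\delta}$ gives
$O(H^{2-\delta/2+\epsilon})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
For $n\ge6$ we have $s=n-1>n/2+1$, and Theorem~\ref{thm:main} applies.
For $n=4,5$, Lemma~\ref{lem:reducible} counts the reducible
polynomials and gives the lower bound. Transitive groups of degree
five are primitive, and Lemma~\ref{lem:quartic-imprimitive} covers
imprimitive quartics. For the primitive groups other than $S_n$, apply
Proposition~\ref{prop:sieve}. In degree five, use
Lemma~\ref{lem:quintic} and \eqref{eq:fields}, with
$(2+1/n)\gamma=11/4<3$. In degree four the only such group is $A_4$;
use Lemma~\ref{lem:quartic} and \eqref{eq:A4}, with
$(2+1/n)\gamma=9/5<2$.
\end{proof}

\section{Slices satisfying the dimension condition}\label{sec:slices}

This section is not needed for either theorem. It shows that
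\eqref{eq:dim} can often be read off from the free positions. The
description of tangent vectors is the one used in
\cite[Lemma~3.1]{ODorney}.

\begin{lemma}\label{lem:window}
If some $k$ consecutive integers include $w$ elements of $I$, then
$\dim(L\cap\Sigma_k)\le s-w$.
\end{lemma}
\begin{proof}
Let $W$ be an irreducible component of $L\cap\Sigma_k$ over
$\overline\Q$, with function field $F$ and generic polynomial
$f\in F[x]$. The derivations $\partial$ of $F/\overline\Q$ form an
$F$-space of dimension $\dim W$. Applying them to the coefficients of
$f$ embeds this space in the $F$-span of the $x^i$ with $i\in I$.
Extend $\partial$ to a splitting field and differentiate
$f=\prod_\nu(x-z_\nu)^{e_\nu}$, where the $z_\nu$ are distinct. This
shows that $\partial f$ is divisible by
$\prod_\nu(x-z_\nu)^{e_\nu-1}$, which is prime to $x$ and has degree
at least $k$. So a nonzero $\partial f$ cannot be supported on $k$
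consecutive exponents. Hence $\dim W+w\le s$.
\end{proof}

\begin{corollary}
Let $n\ge6$ and $s>n/2+1$. Suppose that $I$ contains
$\lfloor n/2\rfloor+1$ consecutive integers, or that $|J|=1$. Then
$E_{\cF}(H)\asymp H^{s-1}$ for all prescribed values $b_j$ and all
$c\ne0$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, it suffices to have $w\ge k/2+1$ in
Lemma~\ref{lem:window} for $2\le k<n$. In the first case take
$w=\min(k,\lfloor n/2\rfloor+1)$. In the second, take $w=k-1$ if
$k\ge4$. If $k\le3$ we can take $w=k$, because $I$ is a union of at
most two intervals and has at least five elements.
\end{proof}

This includes the counts for initial blocks, final blocks, and one
prescribed interior coefficient in
\cite[Theorem~1.4 and Corollary~1.5]{ODorney}.

\end{document}
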